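\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\fz{\mathfrak{z}}
\def\fs{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\calN{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Asymptotics of the Flip-Flop Algorithm\\ for Tensor Normal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flip-flop algorithm fits a Kronecker product of covariance matrices to tensor data by optimizing one factor at a time. It is also known as tensor scaling. It converges when the maximum likelihood estimator (MLE) is unique and diverges when the likelihood is unbounded. For tensors of order at least three, its behavior between these two regimes has been open. We determine this behavior for every order, dataset and initialization. If an MLE exists, unique or not, the iterates converge linearly to one. If the likelihood is bounded but has no maximizer, the whitened data still converge, the objective gap is asymptotic to a constant times $1/k$, and the covariance eigenvalues follow power laws. The constant and the exponents are given by a variational inequality on a moment polytope. We also show that the known $O(\epsilon^{-2})$ iteration bound is tight for order three.
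\end{abstract}

\section{Introduction}

The tensor normal model is a standard model for data indexed by several modes, such as space, time and frequency. One observes $x_1,\dots,x_N\in\R^{d_1}\otimes\cdots\otimes\R^{d_p}$, not all zero, and fits a centered Gaussian distribution with covariance $\Sigma_1\otimes\cdots\otimes\Sigma_p$. After the overall scale is optimized, maximum likelihood estimation amounts to minimizing
\begin{equation}\label{eq:F}
F(\Sigma_1,\dots,\Sigma_p)=\log\sum_{n=1}^N x_n^\top(\Sigma_1\otimes\cdots\otimes\Sigma_p)^{-1}x_n+\sum_{i=1}^p\frac1{d_i}\log\det\Sigma_i
\end{equation}
over positive definite matrices. We call any minimizer an MLE. The usual method for finding one is the flip-flop algorithm \cite{dutilleul,manceur}, which minimizes over the factors in turn. The same iteration computes normal forms of multipartite quantum states \cite{vdd} and tests null-cone membership \cite{bgoww}. It includes operator scaling \cite{gurvits} and Sinkhorn's algorithm with any number of uniform marginals.

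Whether an MLE exists is a question of invariant theory. Let $x=(x_1,\dots,x_N)$, and let $\prod_i\mathrm{SL}(d_i,\R)$ act on all samples simultaneously.

\begin{theorem}[\cite{akrs}]
The function $F$ is bounded below if and only if the orbit closure of $x$ does not contain $0$. An MLE exists if and only if the orbit of $x$ is closed.
\end{theorem}

We call a dataset \emph{critical} if $F$ is bounded below and has no minimizer. Generic data are not critical \cite{dmw}, but structured data can be. Arrays with prescribed zeros are a common source of examples.

When the MLE is unique, convergence of flip-flop follows by compactness. Franks et al.~\cite{forw} proved a fast linear rate for sufficiently many Gaussian samples. For arbitrary data, B\"urgisser et al.\ bounded the time needed to make the residual in the likelihood equations small. This residual is defined in \eqref{eq:res} below, and in our notation their analysis gives the following.

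\begin{theorem}[\cite{bgoww}]\label{thm:bgoww}
Let $F$ be bounded below, let $\Delta_0$ be the initial value of $F-\inf F$, and let $0<\epsilon\le1$. If each update is applied to a mode with the largest residual, then a residual of at most $\epsilon$ is reached within $O(p\max_i d_i\cdot\Delta_0\,\epsilon^{-2})$ updates.
\end{theorem}

The quantitative Kempf--Ness theorem of \cite{bfgoww} also implies that the objective gap after $k$ sweeps is $O(1/k)$. These bounds do not say whether the iterates converge, what the true rate is, or how the covariance factors degenerate.

More is known for iterations with two blocks. Soules \cite{soules} proved linear convergence of Sinkhorn's algorithm for exactly scalable matrices, and Wang \cite{wang} recently obtained the sharp $O(1/k)$ rate in the critical case. Critical convergence of Tyler's and Sinkhorn's iterations is also studied in \cite{critical}. To our knowledge, the corresponding questions for flip-flop with $p\ge3$ have been open, both for critical data and for data with several MLEs.

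\subsection{The Flip-Flop Algorithm}

Rescaling a factor does not change $F$, so we normalize $\det\Sigma_i=1$. Write $\Sigma_i^{-1}=g_i^\top g_i$ with $\det g_i=1$. The \emph{whitened data} $w=gx$ are obtained by applying $g_1\otimes\cdots\otimes g_p$ to every sample, and $F=\log\|w\|^2$. Let $\rho_i(w)$ be the $d_i\times d_i$ Gram matrix of the mode-$i$ flattening of $w$, and define
\begin{equation}\label{eq:res}
\mu_i(w)=\frac{d_i\,\rho_i(w)}{\|w\|^2}-I,\qquad \res(w)=\Big(\sum_{i=1}^p\|\mu_i(w)\|_F^2\Big)^{1/2}.
\end{equation}
We call $w\neq0$ \emph{balanced} if $\res(w)=0$. This is the system of likelihood equations.

The \emph{update of mode $i$} minimizes $F$ over $\Sigma_i$. In whitened form it is
\begin{equation}\label{eq:update}
g_i\ \leftarrow\ \det(\rho_i(w))^{1/(2d_i)}\,\rho_i(w)^{-1/2}\,g_i .
\end{equation}
A \emph{sweep} updates the modes $1,\dots,p$ in this order. We start from $g_i=(\Sigma_i^{(0)})^{-1/2}$ and denote the values after $k$ sweeps by $g^{(k)}$, $\Sigma_i^{(k)}$, $w^{(k)}$ and $F^{(k)}$. We write $R_i^{(k)}$ for the value of $\mu_i$ just before mode $i$ is updated in sweep $k+1$.

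\subsection{Main Results and Technical Contributions}

Our main theorem covers every dataset with bounded likelihood.

\begin{theorem}\label{thm:main}
Assume that $F$ is bounded below, and initialize flip-flop arbitrarily. Then $w^{(k)}$ converges to a balanced limit $v$, and $F^{(k)}\to\inf F$.
\begin{enumerate}
\item[(a)] If an MLE exists, then $(\Sigma_1^{(k)},\dots,\Sigma_p^{(k)})$ converges to an MLE at a linear rate.
\item[(b)] If no MLE exists, there are exponents $\eta_{i,1}\ge\dots\ge\eta_{i,d_i}$, for $1\le i\le p$, not all zero, such that
\begin{equation}\label{eq:exponents}
\lambda_j\big(\Sigma_i^{(k)}\big)=k^{\eta_{i,j}+o(1)},\qquad \lim_{k\to\infty}k\,\lambda_j\big(R_i^{(k)}\big)=\eta_{i,j},
\end{equation}
and
\begin{equation}\label{eq:constant}
\lim_{k\to\infty}k\big(F^{(k)}-\inf F\big)=\lim_{k\to\infty}k\,\frac{\|w^{(k)}-v\|^2}{\|v\|^2}=\frac12\sum_{i=1}^p\frac1{d_i}\sum_{j=1}^{d_i}\eta_{i,j}^2 .
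\end{equation}
For each $i$ and each $t\in\R$, the span of the eigenvectors of $\Sigma_i^{(k)}$ with $\eta_{i,j}\ge t$ converges to a subspace $U_i(t)$. These subspaces satisfy
\begin{equation}\label{eq:support}
x_1,\dots,x_N\in\sum_{t_1+\dots+t_p\ge0}U_1(t_1)\otimes\cdots\otimes U_p(t_p).
\end{equation}
\end{enumerate}
\end{theorem}

Thus no rate between linear and $1/k$ occurs. In the critical case, \eqref{eq:support} shows that the degenerating factors reveal a pattern of zeros in the data. The exponents are given by \eqref{eq:VI} below. For $p=2$ that formula involves only the point of least norm in a rational polytope, so the exponents are rational. For $p\ge3$ they can vary continuously with the data, as the next proposition shows. Its proof is in the Appendix.

\begin{proposition}\label{prop:example}
Let $|\delta|<1$. Take the seven samples $e_1\otimes e_1\otimes e_1$ and
\[
\sqrt{(1+\delta\,\mathrm{sgn}\,\sigma)/6}\;\,e_{\sigma(1)}\otimes e_{\sigma(2)}\otimes e_{\sigma(3)},\qquad\sigma\in S_3,
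\]
and initialize with identity matrices. This dataset is critical. In every mode the exponents are $1/3$ and $(-1\pm\delta)/6$, and the limit in \eqref{eq:constant} is $(3+\delta^2)/36$.
\end{proposition}

For a fixed dataset, Theorem~\ref{thm:main} gives residual $\epsilon$ after $O(1/\epsilon)$ sweeps. One might therefore hope to improve the exponent in Theorem~\ref{thm:bgoww}. Our second theorem rules this out, even at the cost of a factor polynomial in the input size.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $0<\epsilon<c$ there is a dataset of $O(\log(1/\epsilon))$ standard basis tensors in $\R^d\otimes\R^d\otimes\R^d$, with $d=O(\log(1/\epsilon))$, for which an MLE exists. Starting from identity matrices, $d\Delta_0\le1$, and every sequence of at most $c\,\epsilon^{-2}$ updates, in any order, leaves $\res(w)>\epsilon$.
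\end{theorem}

The proof of Theorem~\ref{thm:main} rests on two ingredients.
\begin{itemize}
\item \textbf{Reduction of a sweep to the stabilizer.} We split each iterate into a balanced part and a vanishing part, using an elementary local form of Luna's slice \cite{luna}. Lerman and Zhang \cite{lz} used a splitting into dominant and vanishing parts, controlled by a monotone objective, for Tyler's iteration on critical data. We show that a sweep moves the vanishing part by a gradient step multiplied by an explicit operator. For $p\ge3$ this operator need not be symmetric.
\item \textbf{A Lyapunov function built from covariants.} Gradient flows of this kind are governed by least-norm problems \cite{ness,hs,hkkp}, but the reduced iteration is not a gradient method. We control it with a noncommutative version of Volterra's Lyapunov function from population dynamics \cite{hofbauer}.
\end{itemize}
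The construction for Theorem~\ref{thm:lower} uses repeated doubling, as do the diameter lower bounds of Franks and Reichenbach \cite{fr}.

\subsection{Notation}

The eigenvalues of a Hermitian matrix are $\lambda_1\ge\lambda_2\ge\cdots$, and singular values are $\sigma_1\ge\sigma_2\ge\cdots$. We regard $x$ as an element of $V=(\C^{d_1}\otimes\cdots\otimes\C^{d_p})^N$, although all iterates remain real. Let $G=\prod_i\mathrm{SL}(d_i,\C)$, with Lie algebra $\fg$, and let $K=\prod_i\mathrm{SU}(d_i)$. Let $\fp\subset\fg$ be the real space of tuples $X=(X_1,\dots,X_p)$ of traceless Hermitian matrices, with
\[
\ip XY=\sum_{i=1}^p\frac{\tr(X_iY_i)}{d_i},\qquad |X|^2=\ip XX .
\]
We identify $X_i$ with the tuple whose other entries vanish. A tuple acts on $V$ by $Xw=\sum_iX_iw$, where $X_i$ acts on mode $i$. We put $\varphi(t)=e^t-1-t$.

In Sections~\ref{sec:perspective} and~\ref{sec:main}, the constant $c>0$ and the constants in $O(\cdot)$ and $\asymp$ may depend on the data and the initialization. In Section~\ref{sec:lower} they are absolute.

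\subsection{Paper Organization}

Section~\ref{sec:perspective} collects the invariant theory that we need and describes the limit points of the iteration. Sections~\ref{sec:main} and~\ref{sec:lower} prove Theorems~\ref{thm:main} and~\ref{thm:lower}. Section~\ref{sec:discussion} discusses what remains open, and the Appendix proves Proposition~\ref{prop:example}.

\section{An Invariant-Theoretic Perspective of Flip-Flop}\label{sec:perspective}

Define $m(w)\in\fp$ by $\ip{m(w)}X=\ip w{Xw}$ for all $X\in\fp$. Then $\mu(w)=m(w)/\|w\|^2$ is the moment map, and its components are the matrices in \eqref{eq:res}. The update \eqref{eq:update} replaces $w$ by $e^{X_i}w$, where $X_i$ is the traceless part of $-\frac12\log(I+\mu_i(w))$. For small $\mu_i(w)$,
\begin{equation}\label{eq:X}
X_i=-\tfrac12\mu_i(w)+O(|\mu_i(w)|^2).
\end{equation}
The update commutes with the action of $K$ and with multiplication by nonzero scalars. Since $\|e^{X_i}w\|^2=\det(I+\mu_i)^{1/d_i}\|w\|^2$ and $\tr\mu_i=0$, it decreases $F$ by exactly
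\begin{equation}\label{eq:decrease}
\frac1{d_i}\sum_{j=1}^{d_i}\varphi\big(\log(1+\lambda_j(\mu_i))\big).
\end{equation}

We use two classical results. Let $H\subseteq G$ be a connected algebraic subgroup that is closed under adjoints, with Lie algebra $\fh$. Put $K_H=K\cap H$ and $\fp_0=\fp\cap\fh$, and let $P$ be the orthogonal projection of $\fp$ onto $\fp_0$. The moment map of $H$ is $\nu=P\mu$. Fix a closed Weyl chamber $\fa_+\subset\fp_0$. For $Y\in\fp_0$, let $Y^\downarrow$ be the unique point of $\fa_+$ that is $K_H$-conjugate to $Y$. The map $Y\mapsto Y^\downarrow$ is $1$-Lipschitz.
\begin{enumerate}
\item[(F1)] \emph{The Kempf--Ness theorem} \cite{kn,mfk}. The vectors $u$ with $0\in\overline{Hu}$ form a closed invariant cone, the null cone, and $\nu$ does not vanish at its nonzero points. If $u$ is outside this cone, the zeros of $\nu$ in $\overline{Hu}$ are the vectors of least norm in $\overline{Hu}$, and they form one $K_H$-orbit.
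\item[(F2)] \emph{The moment polytope} \cite[Appendix]{ness}, \cite{brion}. For $u\ne0$, the closure $\Pi(u)$ of $\{\nu(hu)^\downarrow:h\in H\}$ is a convex polytope. Each vertex has the form $\chi/e$. Here $\chi$ is the highest weight of an irreducible $H$-module $W_\chi$, and there is an equivariant homogeneous polynomial map $\psi:V\to W_\chi$ of degree $e\ge1$ with $\psi(u)\ne0$.
\end{enumerate}
We give $W_\chi$ a $K_H$-invariant inner product. Each $Y\in\fp_0$ then acts on $W_\chi$ as a Hermitian operator with largest eigenvalue $\ip\chi{Y^\downarrow}$.

\begin{proposition}\label{prop:limit}
If $F$ is bounded below, then all updates are defined and $F^{(k)}\to\inf F$. Every limit point of the whitened iterates is balanced, and all limit points lie in one $K$-orbit.
\end{proposition}

Fix such a limit point $v$, and rescale the data so that $\|v\|=1$. Then $\inf F=0$. From now on, $H$ is the identity component of the stabilizer of $v$ in $G$. Since $v$ is balanced, $v\perp\fg v$. Hence
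\[
\|Zv\|^2-\|Z^*v\|^2=\ip v{[Z^*,Z]v}=0\qquad(Z\in\fg),
\]
so $H$ is closed under adjoints. Let $\fm$ be the orthogonal complement of $\fp_0$ in $\fp$, and let $\calN=(\C v+\fg v)^\perp$. The space $\calN$ is $H$-invariant, and
\begin{equation}\label{eq:splitting}
\fg=\mathrm{i}\fm\oplus\fm\oplus\fh,\qquad V=\C v\oplus\fg v\oplus\calN .
\end{equation}

Define operators $Q$ and $L$ on $\fp$ by
\[
\ip{QX}Y=\Rea\ip{Xv}{Yv},\qquad \ip{LX}Y=\sum_{j<i}\Rea\ip{X_jv}{Y_iv}.
\]
The operator $Q$ is positive semidefinite, with kernel $\fp_0$ and range $\fm$. As $\rho_i(v)=I/d_i$, we have $Q=I+L+L^\top$. On $\fp_0$ we define
\begin{equation}\label{eq:S}
S=P(L-L^\top)|_{\fp_0},\qquad M=(I+S)^{-1}.
\end{equation}
The inverse exists because $S$ is skew-symmetric. Since $Q$ vanishes on $\fp_0$, we have
\begin{equation}\label{eq:M}
2P(I+L)Y=(I+S)Y,\qquad \ip Y{MY}=|MY|^2\ge c|Y|^2\qquad(Y\in\fp_0).
\end{equation}
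Write $\fp_0=\fz\oplus\fs$, where $\fz$ lies in the center of $\fh$ and $\fs=\fp\cap[\fh,\fh]$. This decomposition is orthogonal.

\begin{proposition}\label{prop:S}
The operator $M$ is the identity on $\fs$ and preserves $\fz$. In particular, $(MY)^\downarrow=MY^\downarrow$ for $Y\in\fp_0$. If $p=2$, then $M=I$.
\end{proposition}

\subsection{Proofs of Propositions \ref{prop:limit} and \ref{prop:S}}

Suppose that some $\rho_i(w)$ is singular. We can contract its range and expand its kernel while keeping the determinant equal to one, and this sends $F$ to $-\infty$. Hence all updates are defined when $F$ is bounded below.

The decrements \eqref{eq:decrease} then tend to zero. So does the residual of the mode being updated, and so does the step $X_i$. The norms of the iterates are bounded above and away from zero, and every mode is updated in every sweep. Therefore each limit point is balanced. By (F1) for $G$, the vector $x$ is outside the null cone, and the limit points lie in one $K$-orbit and have least norm in $\overline{Gx}$. This also gives $F^{(k)}\to\inf F$ and proves Proposition~\ref{prop:limit}.

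For Proposition~\ref{prop:S}, note that $K_H$ fixes $v$ and acts on each mode separately. The skew form $\omega(X,Y)=\ip{SX}Y$ is therefore $K_H$-invariant. Identify $\fp_0$ with the Lie algebra $\mathrm i\fp_0$ of $K_H$. Invariance gives
\[
\omega([X,Y],Z)=-\omega(Y,[X,Z])=\omega([X,Z],Y).
\]
A trilinear form that is skew in its first two arguments and symmetric in its last two is zero. Thus $S$ vanishes on $\fs$, and by skew-symmetry its range lies in $\fz$. Conjugation fixes $\fz$ pointwise and preserves $\fs$, so $M$ commutes with $Y\mapsto Y^\downarrow$. Finally, let $p=2$ and $X,Y\in\fp_0$. Then $Y_2v=-Y_1v$, so $\ip{LX}Y=-\ip{X_1}{Y_1}$. This form is symmetric, and hence $S=0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The proof has four steps. We first put the late iterates in a normal form near $v$. We then separate the fast and slow variables of a sweep, which proves part (a). The third step finds the asymptotics of the slow variable, and the fourth transfers them to the covariance factors. The three lemmas are proved at the end of the section.

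\medskip\noindent
\textbf{Step 1: A normal form for the iterates.}
By \eqref{eq:splitting} and the inverse function theorem, the map
\begin{equation}\label{eq:chart}
\C\times \mathrm i\fm\times\fm\times\calN\to V,\qquad(t,A,B,u)\mapsto t\,e^Ae^B(v+u),
\end{equation}
is a diffeomorphism from a neighborhood of $(1,0,0,0)$ onto a neighborhood of $v$. The orbits $Kv$ and $Gv$ are embedded submanifolds of $V$. Near $v$ they consist of the points $e^Av$ and $e^Ae^Bv$, respectively, with $A$ and $B$ small. Expanding the exponential and using the orthogonality in \eqref{eq:splitting} gives
\begin{equation}\label{eq:E}
E(B,u):=\|e^B(v+u)\|^2-1=\|u\|^2+2\ip{QB}B+O\big(|B|(|B|^2+\|u\|^2)\big).
\end{equation}
In particular, $E(B,u)\asymp|B|^2+\|u\|^2$ near zero.

\begin{lemma}\label{lem:normal}
There are $g_*\in G$ and $u_*\in\calN$ such that, for all large $k$,
\begin{equation}\label{eq:normal}
g^{(k)}=\kappa_ke^{B_k}h_kg_*,\qquad w^{(k)}=\kappa_ke^{B_k}(v+u_k),\qquad u_k=h_ku_*,
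\end{equation}
where $\kappa_k\in K$, $B_k\in\fm$, $h_k\in H$, and $(B_k,u_k)\to0$. One may take $u_*$ to be the $\calN$-coordinate in \eqref{eq:chart} of any iterate close enough to $v$.

Put $r_k=|B_k|+\|u_k\|^2$ and $\epsilon_k=|B_k|+\|u_k\|$. The steps of sweep $k+1$ are $K$-conjugate to the components of a tuple $X^{(k)}=O(r_k)$ that satisfies
\begin{align}
(I+L)X^{(k)}&=-QB_k-\tfrac12m(u_k)+O(r_k\epsilon_k),\label{eq:sweep}\\
B_{k+1}&=B_k+(I-P)X^{(k)}+O(r_k^2),\qquad \kappa_{k+1}=\kappa_k+O(r_k^2),\label{eq:B}\\
h_{k+1}&=e^{Z_k}h_k,\qquad Z_k\in\fh,\quad Z_k=PX^{(k)}+O(r_k^2).\label{eq:h}
\end{align}
\end{lemma}

\noindent
\textbf{Step 2: Separation of the fast and slow variables.}
Equation \eqref{eq:sweep} is a Gauss--Seidel sweep for the singular operator $Q$, with the slowly varying forcing term $m(u_k)$. The variable $B_k$ relaxes quickly, and the remaining motion is along $H$.

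\begin{lemma}\label{lem:slow}
If $u_*=0$, then $B_k\to0$ at a linear rate. If $u_*\ne0$, put $s_k=\|u_k\|^2$ and $\nu_k=\nu(u_k)$. Then $B_k=O(s_k)$ and
\begin{equation}\label{eq:slow}
X^{(k)}=-s_kM\nu_k+O(s_k^{3/2}),\qquad Z_k=-s_kM\nu_k+O(s_k^{3/2}).
\end{equation}
\end{lemma}

Suppose that $u_*=0$. The steps then decay geometrically, so $g^{(k)}$ converges in $G$ at a linear rate. Its limit is real and gives an MLE, by Proposition~\ref{prop:limit}.

Conversely, suppose that an MLE exists. Then $Gx$ contains a balanced vector, so $Gx=Gv$ by (F1). The vectors $v+u_k$ lie in $Gv$ and tend to $v$. The description of $Gv$ in the chart \eqref{eq:chart} forces $u_k=0$, and hence $u_*=0$. This proves part (a), together with the convergence of $w^{(k)}$ in that case. For the rest of the proof we assume that no MLE exists, so that $u_*\ne0$.

\medskip\noindent
\textbf{Step 3: Asymptotics of the slow variable.}
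Since $h_ku_*\to0$, the vector $u_*$ lies in the null cone of $H$. By (F1), $|\nu|$ is bounded away from zero on the unit sphere of that cone. Hence the polytope $\Pi=\Pi(u_*)$ does not contain $0$. The operator $M$ is coercive by \eqref{eq:M}, so Stampacchia's theorem \cite{stampacchia} gives a unique $\theta\in\Pi$ solving the variational inequality below. We use it to define $\xi$ and $\eta$:
\begin{equation}\label{eq:VI}
\ip{M\theta}{\theta'-\theta}\ge0\quad\text{for all }\theta'\in\Pi,\qquad \xi=M\theta,\qquad\eta=\frac{\xi}{|\xi|^2}.
\end{equation}
The exponents in the theorem are $\eta_{i,j}=\lambda_j(\eta_i)$. The right side of \eqref{eq:constant} is then $|\eta|^2/2=1/(2|\xi|^2)$.

\begin{lemma}\label{lem:lyapunov}
We have $\nu_k^\downarrow\to\theta$ and $ks_k\to|\eta|^2/2$.
\end{lemma}

By \eqref{eq:E} and Lemma~\ref{lem:slow}, $F^{(k)}=s_k+O(s_k^2)$. This gives the first limit in \eqref{eq:constant}. Since $r_k=O(1/k)$, equation \eqref{eq:B} shows that $\kappa_k=\kappa_\infty+O(1/k)$ for some $\kappa_\infty\in K$. Consequently,
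\[
w^{(k)}=\kappa_\infty(v+u_k)+O(1/k).
\]
Thus $w^{(k)}$ converges, necessarily to its limit point $v$, and $\|w^{(k)}-v\|=s_k^{1/2}+O(1/k)$. This gives the second limit in \eqref{eq:constant}.

By \eqref{eq:X} and \eqref{eq:slow}, the matrix $kR_i^{(k)}$ is unitarily conjugate to $2ks_k(M\nu_k)_i+o(1)$. By Proposition~\ref{prop:S}, $M\nu_k$ is $K_H$-conjugate to $M\nu_k^\downarrow$, which tends to $\xi$. Since $2ks_k\xi\to\eta$, the second assertion of \eqref{eq:exponents} follows.

\medskip\noindent
\textbf{Step 4: Eigenvalues and eigenspaces of the covariance factors.}
Use the Cartan decomposition to write $h_k^{-1}\in K_He^{a_k}K_H$ with $a_k\in\fa_+$. Put
\[
\tau_k=\sum_{j<k}s_j=\frac{\log k}{2|\xi|^2}\,(1+o(1)),
\]
where the sum starts at the first index for which \eqref{eq:normal} holds. We claim that $a_k=\tau_k\xi+o(\tau_k)$. Superscripts $\fz$ and $\fs$ will denote components in $\fp_0=\fz\oplus\fs$.

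The symmetric space $H/K_H$ is the Riemannian product of $\fz$, on which $H$ acts by translations, and a factor with tangent space $\fs$. The point $h_k^{-1}K_H$ has coordinate $a_k^\fz$ in the first factor and distance $|a_k^\fs|$ from the base point in the second. We add the increments \eqref{eq:slow} in the first factor and apply the triangle inequality in the second. Lemma~\ref{lem:lyapunov} then gives
\begin{equation}\label{eq:upper}
a_k^\fz=\tau_k\xi^\fz+o(\tau_k),\qquad |a_k^\fs|\le\tau_k|\xi^\fs|+o(\tau_k).
\end{equation}
For a vertex $\chi/e$ of $\Pi$ and its covariant $\psi$ from (F2),
\[
0<\|\psi(u_*)\|=\|h_k^{-1}\psi(u_k)\|\le e^{\ip\chi{a_k}}\,O(s_k^{e/2}).
\]
Hence $\ip{\chi/e}{a_k}\ge\frac12\log k-O(1)$. Taking a convex combination of vertices and using $\ip\theta\xi=|\xi|^2$, we obtain
\[
\ip\theta{a_k}\ge\tau_k\ip\theta\xi-o(\tau_k).
\]
Subtract the $\fz$-components using \eqref{eq:upper}. Since $\theta^\fs=\xi^\fs$, this leaves $\ip{\xi^\fs}{a_k^\fs}\ge\tau_k|\xi^\fs|^2-o(\tau_k)$. Together with the norm bound in \eqref{eq:upper}, it implies $|a_k^\fs-\tau_k\xi^\fs|^2=o(\tau_k^2)$. This proves the claim, which says that $2a_k=(\eta+o(1))\log k$.

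Put $T_k=(g_i^{(k)})^{-1}$, so that $\Sigma_i^{(k)}=T_kT_k^\top$. By \eqref{eq:normal}, the singular values of $T_k$ agree up to bounded factors with those of the $i$th component of $e^{a_k}$. This proves the first assertion of \eqref{eq:exponents}.

Next suppose that $\eta_{i,j}>\eta_{i,j+1}$. Let $U^{(k)}$ be the span of the first $j$ left singular vectors of $T_k$. The steps are $O(1/k)$, so for $k\le k'\le2k$ we have $T_{k'}=T_kD$ with $\|D^{\pm1}\|=O(1)$. A unit vector in $U^{(k')}$ has the form $T_kDy$, where
\[
\|y\|\le1/\sigma_j(T_{k'})=O(1/\sigma_j(T_k)).
\]
Its distance from $U^{(k)}$ is therefore $O(\sigma_{j+1}(T_k)/\sigma_j(T_k))=O(k^{-c})$. These bounds are summable over dyadic $k$, so $U^{(k)}$ converges.

Finally, choose ordered orthonormal eigenbases $(f_{i,j}^{(k)})_j$ of the matrices $\Sigma_i^{(k)}$. Pass to a subsequence along which they converge to bases $(f_{i,j})_j$. Since $\|w^{(k)}\|$ is bounded,
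\[
\big|\ip{x_n}{f_{1,j_1}^{(k)}\otimes\cdots\otimes f_{p,j_p}^{(k)}}\big|^2\le\|w^{(k)}\|^2\prod_i\lambda_{j_i}\big(\Sigma_i^{(k)}\big)=k^{\sum_i\eta_{i,j_i}+o(1)}.
\]
The coefficient of $x_n$ on $f_{1,j_1}\otimes\cdots\otimes f_{p,j_p}$ thus vanishes whenever $\sum_i\eta_{i,j_i}<0$. As $f_{i,j}\in U_i(\eta_{i,j})$, this proves \eqref{eq:support} and the theorem. \qed

\subsection{Proof of Lemma \ref{lem:normal}}

We first analyze one update. Let $B\in\fm$ and $u\in\calN$ be small, and put $r=|B|+\|u\|^2$ and $\epsilon=|B|+\|u\|$. We have $e^B(v+u)=v+u+Bv+O(|B|\epsilon)$. Both $v$ and $u$ are orthogonal to $\fg v$, so
\begin{equation}\label{eq:mu}
\mu\big(e^B(v+u)\big)=2QB+m(u)+O(r\epsilon).
\end{equation}
By \eqref{eq:X}, the step $X_i$ at this point is $O(r)$.

By \eqref{eq:splitting}, the map $(A,B',Z)\mapsto e^Ae^{B'}e^Z$ is a local diffeomorphism from $\mathrm i\fm\times\fm\times\fh$ to $G$. Its derivative at zero is addition. Hence $e^{X_i}e^B=e^Ae^{B'}e^Z$ with
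\begin{equation}\label{eq:refactor}
A=O(r^2),\qquad B'=B+(I-P)X_i+O(r^2),\qquad Z=PX_i+O(r^2).
\end{equation}
The element $e^Z$ fixes $v$. By equivariance, for any $t\ne0$ and $\kappa\in K$ the update is
\begin{equation}\label{eq:onestep}
t\,\kappa\,e^B(v+u)\ \longmapsto\ t\,(\kappa e^A)\,e^{B'}(v+e^Zu).
\end{equation}
The scalar $t$ is unchanged and the norm does not increase, so $E(B',e^Zu)\le E(B,u)$. Also $(B',e^Zu)=O(\epsilon)$. By \eqref{eq:E}, a pair $(B,u)$ that starts sufficiently small therefore stays in a prescribed neighborhood of zero under any number of updates.

Choose an iterate $w=gx$ very close to $v$, and write $w=te^Ae^B(v+u_*)$ using \eqref{eq:chart}. Set $g_*=e^{-B}e^{-A}g$, $\kappa=e^A$ and $h=I$. At each later update, apply \eqref{eq:onestep} and replace $h$ by $e^Zh$. This maintains
\[
g=\kappa e^Bhg_*,\qquad w=t\kappa e^B(v+hu_*).
\]
Let $(B_\infty,u_\infty)$ be a limit point of the pairs $(B,hu_*)$. Since $K$ is compact, Proposition~\ref{prop:limit} gives $te^{B_\infty}(v+u_\infty)\in Kv$. This vector is close to $v$, so it equals $e^{A'}v$ for a small $A'\in\mathrm i\fm$. Injectivity of \eqref{eq:chart} forces $t=1$, $B_\infty=0$ and $u_\infty=0$. This proves \eqref{eq:normal} and $(B_k,u_k)\to0$.

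Let $X^{(k)}$ consist of the steps $X_1,\dots,X_p$ used in \eqref{eq:refactor} during sweep $k+1$. Throughout the sweep, $r=O(r_k)$ and $\epsilon=O(\epsilon_k)$. Composing \eqref{eq:refactor} over the sweep gives \eqref{eq:B} and \eqref{eq:h}. Just before mode $i$ is updated,
\[
B=B_k+(I-P)\sum_{j<i}X_j+O(r_k^2),\qquad m(u)=m(u_k)+O(r_k\epsilon_k).
\]
We have $Q(I-P)=Q$, and the $i$th component of $Q\sum_{j<i}X_j$ is $(LX^{(k)})_i$. Equations \eqref{eq:X} and \eqref{eq:mu} now give
\[
X_i=-\big(QB_k+LX^{(k)}+\tfrac12m(u_k)\big)_i+O(r_k\epsilon_k),
\]
which is \eqref{eq:sweep}. \qed

\subsection{Proof of Lemma \ref{lem:slow}}

For $u\in\calN$, put $\widehat Z(u)=-MPm(u)$. By \eqref{eq:M}, the vector $(I+L)\widehat Z(u)+\frac12m(u)$ is annihilated by $P$, so it lies in the range of $Q$. There is therefore a unique $\widehat B(u)\in\fm$ with
\begin{equation}\label{eq:steady}
(I+L)\widehat Z(u)=-Q\widehat B(u)-\tfrac12m(u).
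\end{equation}
Both $\widehat Z$ and $\widehat B$ are real quadratic maps.

The operator $I+L$ is block triangular with identity diagonal blocks, so it is invertible. Put
\[
C_k=B_k-\widehat B(u_k),\qquad Y_k=-(I+L)^{-1}QC_k .
\]
Subtracting \eqref{eq:steady} from \eqref{eq:sweep} gives
\begin{equation}\label{eq:XZ}
X^{(k)}=\widehat Z(u_k)+Y_k+O(r_k\epsilon_k).
\end{equation}
By \eqref{eq:h}, $\widehat B(u_{k+1})-\widehat B(u_k)=O(r_k\|u_k\|^2)$. Since $\widehat Z(u_k)\in\fp_0$, equation \eqref{eq:B} becomes
\[
C_{k+1}=C_k+(I-P)Y_k+O(r_k\epsilon_k).
\]

Use the norm $|C|_Q=\ip{QC}C^{1/2}$ on $\fm$. From $QC_k=-(I+L)Y_k$ and $Q=I+L+L^\top$ we obtain
\[
|C_k+(I-P)Y_k|_Q^2=|C_k|_Q^2-2\ip{(I+L)Y_k}{Y_k}+\ip{QY_k}{Y_k}=|C_k|_Q^2-|Y_k|^2 .
\]
Moreover, $|Y_k|\ge c|C_k|_Q$ because $Q$ is injective on $\fm$. The error term satisfies $r_k\epsilon_k=O(\epsilon_k|C_k|+\|u_k\|^3)$, and $\epsilon_k\to0$. Hence there is $\varrho<1$ such that, for large $k$,
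\begin{equation}\label{eq:contraction}
|C_{k+1}|_Q\le\varrho\,|C_k|_Q+O(\|u_k\|^3).
\end{equation}

If $u_*=0$, then $B_k=C_k$ decays geometrically. Otherwise $u_k\ne0$, and $\|u_{k+1}\|/\|u_k\|\to1$ by \eqref{eq:h}. Dividing \eqref{eq:contraction} by $\|u_{k+1}\|^3$ shows that $|C_k|/\|u_k\|^3$ is bounded. Thus $B_k=O(s_k)$, and both $Y_k$ and $r_k\epsilon_k$ are $O(s_k^{3/2})$. Since $\widehat Z(u_k)=-s_kM\nu_k$, equation \eqref{eq:slow} follows from \eqref{eq:XZ} and \eqref{eq:h}. \qed

\subsection{Proof of Lemma \ref{lem:lyapunov}}

In any fixed representation of $H$, uniformly in $y\ne0$,
\begin{equation}\label{eq:lognorm}
\log\|e^Zy\|^2=\log\|y\|^2+2\,\frac{\Rea\ip y{Zy}}{\|y\|^2}+O(|Z|^2).
\end{equation}
Apply this to $u_{k+1}=e^{Z_k}u_k$. By \eqref{eq:slow} and \eqref{eq:M}, $\log s_{k+1}=\log s_k-2s_k|M\nu_k|^2+O(s_k^{3/2})$. Therefore
\begin{equation}\label{eq:recip}
\frac1{s_{k+1}}=\frac1{s_k}+2|M\nu_k|^2+O(s_k^{1/2}).
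\end{equation}
Since $\nu_k^\downarrow\in\Pi$ and $0\notin\Pi$, we have $|M\nu_k|\asymp1$. Hence $s_k\asymp1/k$.

Write $\theta=\sum_j\alpha_j\chi_j/e_j$ as a convex combination of vertices of $\Pi$, with covariants $\psi_j$ as in (F2). No $\psi_j$ vanishes on $Hu_*$, so on this orbit we can define
\[
\Phi(u)=\log\|u\|^2-\sum_j\frac{\alpha_j}{e_j}\log\|\psi_j(u)\|^2 .
\]
This function is bounded below, because $\|\psi_j(u)\|=O(\|u\|^{e_j})$.

Apply \eqref{eq:lognorm} to $u_k$ and to each $\psi_j(u_k)$. By Proposition~\ref{prop:S}, the largest eigenvalue of $M\nu_k$ on $W_{\chi_j}$ is $\ip{\chi_j}{M\nu_k^\downarrow}$, and $\ip{\nu_k}{M\nu_k}=\ip{\nu_k^\downarrow}{M\nu_k^\downarrow}$. It follows that
\begin{align*}
\Phi(u_{k+1})-\Phi(u_k)&\le-2s_k\ip{\nu_k^\downarrow-\theta}{M\nu_k^\downarrow}+O(s_k^{3/2})\\
&\le-2s_k\ip{\nu_k^\downarrow-\theta}{M(\nu_k^\downarrow-\theta)}+O(s_k^{3/2})\\
&\le-c\,s_k|\nu_k^\downarrow-\theta|^2+O(s_k^{3/2}).
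\end{align*}
The second inequality is \eqref{eq:VI} and the third is \eqref{eq:M}. The errors are summable, so
\begin{equation}\label{eq:summable}
\sum_k\frac{|\nu_k^\downarrow-\theta|^2}{k}<\infty .
\end{equation}

The map $\nu$ is smooth on projective space and $Z_k=O(1/k)$. Thus $|\nu_{k+1}^\downarrow-\nu_k^\downarrow|=O(1/k)$. Suppose that $|\nu_k^\downarrow-\theta|\ge\delta$ for a fixed $0<\delta<1$ and a large $k$. Then $|\nu_j^\downarrow-\theta|\ge\delta/2$ for $k\le j\le(1+c\delta)k$. These indices contribute at least a constant multiple of $\delta^3$ to \eqref{eq:summable}, which is impossible for large $k$. Hence $\nu_k^\downarrow\to\theta$ and $|M\nu_k|\to|\xi|$. Summing \eqref{eq:recip} gives $ks_k\to1/(2|\xi|^2)=|\eta|^2/2$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We construct a dataset on which a small residual requires a logarithmic scaling of order $2^q$. We then show that $n$ updates travel a distance of at most $2\sqrt n$.

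\medskip\noindent
\textbf{Step 1: The dataset.}
Fix $q\ge1$. Use the $d=3q+2$ indices
\[
o,\quad\alpha_0,\dots,\alpha_q,\quad\beta_1,\dots,\beta_q,\quad\gamma_1,\dots,\gamma_q,
\]
and put $\beta_0=\gamma_0=o$. For $1\le\ell\le q$, introduce the following \emph{links}:
\[
\begin{array}{ll}
\text{mode 1:}&\{\alpha_{\ell-1},\beta_\ell\},\ \{\alpha_{\ell-1},\gamma_\ell\};\\
\text{mode 2:}&\{\beta_\ell,\alpha_\ell\},\ \{\gamma_{\ell-1},\gamma_\ell\};\\
\text{mode 3:}&\{\gamma_\ell,\alpha_\ell\},\ \{\beta_{\ell-1},\beta_\ell\}.
\end{array}
\]
Add a \emph{special} link $\{o,\alpha_0\}$ in mode 1. Each index $a$ belongs to $\deg(a)\le4$ links.

A link $\{a,b\}$ in mode $i$ defines two triples: $(a,a,a)$ with its $i$th entry replaced by $b$, and $(b,b,b)$ with its $i$th entry replaced by $a$. Give each of them weight $\pi_\omega=1$, and give each diagonal triple $(a,a,a)$ weight $5-\deg(a)$. We call these weighted triples \emph{cells}. Every index has total weight $5$ in every mode.

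For $z=(z_1,z_2,z_3)\in(\R^d)^3$ and a cell $\omega$, write $z[\omega]=\sum_iz_i(\omega_i)$. With $t=\log4$, define $z^*$ by its three values at each index:
\[
z^*(o)=0,\quad z^*(\alpha_\ell)=2^{\ell-1}t\,(2,-1,-1),\quad z^*(\beta_\ell)=2^{\ell-1}t\,(1,-1,0),\quad z^*(\gamma_\ell)=2^{\ell-1}t\,(1,0,-1).
\]
The three values sum to zero at each index. Also, $z_i^*$ agrees at the two ends of every nonspecial link in mode $i$. Thus $z^*[\omega]=\pm t$ on the two cells of the special link, and $z^*[\omega]=0$ on all other cells. Note that $\|z^*\|_2=O(2^q)$.

The dataset contains $4\pi_\omega e^{-z^*[\omega]}$ copies of $e_{\omega_1}\otimes e_{\omega_2}\otimes e_{\omega_3}$ for each cell $\omega$. These multiplicities are bounded positive integers, so $N=O(q)$.

All iterates are diagonal. Write $\Sigma_i=\diag(e^{-z_i})$, ignoring the normalization of determinants. As a function of $z$, the objective $F$ is convex, and $\partial F/\partial z_i(a)=(\mu_i)_{aa}/d$. The whitened data at $z^*$ are balanced, so $z^*$ gives an MLE by (F1). Put $y=z-z^*$ and
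\[
\bar y=\frac1d\sum_{i,a}y_i(a)=\frac1{5d}\sum_\omega\pi_\omega y[\omega].
\]
Substitution in \eqref{eq:F} gives
\begin{equation}\label{eq:gap}
F(z)-\inf F=\log\Big(1+\frac1{5d}\sum_\omega\pi_\omega\,\varphi\big(y[\omega]-\bar y\big)\Big).
\end{equation}
At $z=0$ the sum equals $\varphi(t)+\varphi(-t)=9/4$. Hence $d\Delta_0\le1$.

\medskip\noindent
\textbf{Step 2: The distance traveled.}
Up to an additive constant, which we omit, an update of mode $i$ subtracts $\zeta_a=\log(1+(\mu_i)_{aa})$ from $z_i(a)$. By \eqref{eq:decrease}, the sum of $\varphi(\zeta_a)$ over all indices and all updates is at most $d\Delta_0\le1$. If $\varphi(\zeta)\le1$, then $\zeta\ge-2$ and $\varphi(\zeta)\ge\zeta^2/4$. The squared Euclidean lengths of the updates therefore sum to at most $4$. By the Cauchy--Schwarz inequality, after $n$ updates we have
\begin{equation}\label{eq:travel}
\|z\|_2\le2\sqrt n .
\end{equation}

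\noindent
\textbf{Step 3: The residual.}
Put $\delta=\max_\omega|y[\omega]-\bar y|$ and $y_i'(a)=y_i(a)-y_i(o)$. Comparing two cells at a time shows that
\[
|y_i'(a)-y_i'(b)|\le2\delta\ \text{ for each link $\{a,b\}$ in mode $i$},\qquad\Big|\sum_iy_i'(a)\Big|\le2\delta\ \text{ for each index }a.
\]
Following the links back to $o$ gives $|y_3'(\beta_\ell)|,|y_2'(\gamma_\ell)|\le2\ell\delta$.

Let $A_\ell=|y_1'(\alpha_\ell)|$. The mode-1 links and the sums at $\beta_\ell$ and $\gamma_\ell$ bound both $|y_2'(\beta_\ell)|$ and $|y_3'(\gamma_\ell)|$ by $A_{\ell-1}+(2\ell+4)\delta$. The links to $\alpha_\ell$ and the sum at $\alpha_\ell$ then give
\[
A_\ell\le2A_{\ell-1}+(4\ell+14)\delta .
\]
Since $A_0\le2\delta$, it follows that $A_q\le24\cdot2^q\delta$.

Now let $n\le4^q/64$. By \eqref{eq:travel},
\[
A_q\ge2^qt-\sqrt2\,\|z\|_2\ge2^q\big(t-\tfrac38\big)\ge2^q .
\]
Thus $\delta\ge1/24$. Every cell has weight at least $1$, so \eqref{eq:gap} gives $F(z)-\inf F\ge c_1/d$ for an absolute $c_1>0$. On the other hand, convexity gives
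\[
F(z)-\inf F\le\frac{\res(w)}d\,\|z-z^*\|_2=\frac{\res(w)}d\,O(2^q).
\]
Hence $\res(w)\ge c_22^{-q}$ for an absolute $c_2>0$. The theorem follows by taking the largest $q$ with $c_22^{-q}>\epsilon$. \qed

\section{Discussion}\label{sec:discussion}

We have determined the asymptotics of flip-flop whenever the likelihood is bounded. Convergence is linear exactly when an MLE exists. Otherwise, one tuple of exponents describes the residuals, the objective gap and the degeneration of the covariance factors. The proof applies unchanged to complex data, and therefore also gives convergence of the normal form algorithm of \cite{vdd} for every state outside the null cone.

The constants in Theorem~\ref{thm:main} depend on the data. Theorem~\ref{thm:lower} shows that the asymptotic regime can take exponentially long to begin, even when an MLE exists.

Two questions remain. First, our results say nothing about the iterates when the likelihood is unbounded. The steps then do not tend to zero, so the expansion of Lemma~\ref{lem:normal} is unavailable. Second, we have not identified the $k^{o(1)}$ factors in \eqref{eq:exponents}. For gradient flows on quiver representations, the corresponding factors are powers of iterated logarithms \cite{hkkp}. It would be interesting to know how the operator $S$ in \eqref{eq:S} changes them.

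\appendix[Proof of Proposition \ref{prop:example}]

Write $x=v+u$, where $v$ keeps the six samples indexed by permutations and $u$ keeps the remaining sample. Then $v$ is a balanced unit vector and $u\in\calN$. An element of $\fg$ annihilates $v$ exactly when it annihilates each of the six basis tensors. Its three components must then be diagonal and equal. Thus $H$ is a torus and
\[
\fp_0=\{(\diag a,\diag a,\diag a):a\in\R^3,\ a_1+a_2+a_3=0\}.
\]
We identify this space with the plane of vectors $a$. Our inner product becomes the Euclidean one.

The element $a$ multiplies $u$ by $3a_1$. Hence $v\in\overline{Gx}$, so $F$ is bounded below by (F1). Also $\nu(u)=(2,-1,-1)$.

All iterates have the form $e^Yx$ with $Y\in\fp$ diagonal. Their limit lies in $Kv$, so its samples have the same norms as those of $v$. They are also nonnegative multiples of the same basis tensors, so the limit is $v$. Write $Y=B+Z$ with $B\in\fm$ and $Z\in\fp_0$. Then $e^Yx=e^B(v+e^Zu)$, and convergence to $v$ forces $B\to0$ and $e^Zu\to0$. The vector $u_*$ of Lemma~\ref{lem:normal} is therefore a nonzero multiple of $u$. Hence the dataset is critical, and $\Pi$ is the single point $\theta=(2,-1,-1)$.

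It remains to compute $S$. For $X,Y\in\fp_0$ we have $(X_1+X_2)v=-X_3v$, and likewise for $Y$. The terms of $\ip{SX}Y$ that involve mode 3 therefore cancel. With indices modulo 3, the remaining terms give
\[
\ip{Sa}b=\sum_{\sigma\in S_3}\frac{1+\delta\,\mathrm{sgn}\,\sigma}6\big(a_{\sigma(1)}b_{\sigma(2)}-b_{\sigma(1)}a_{\sigma(2)}\big)=\frac\delta3\sum_{j=1}^3(a_{j-1}-a_{j+1})\,b_j .
\]
Thus $S^2=-(\delta^2/3)I$ and $S\theta=\delta\,(0,1,-1)$. Consequently,
\[
\xi=\frac{\theta-S\theta}{1+\delta^2/3},\qquad|\xi|^2=\frac6{1+\delta^2/3},\qquad\eta=\frac{(2,\,-1-\delta,\,-1+\delta)}6,\qquad\frac{|\eta|^2}2=\frac{3+\delta^2}{36}.
\]
\qed

\end{document}
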